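\documentclass[11pt, reqno]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A Short Proof of the Rate of Weak Euler Approximation for Nondegenerate It\^{o} Diffusion and Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mikulevi\v{c}ius and Zhang showed that the Euler scheme has weak order $\frac{\beta}{\alpha} \wedge 1$ for nondegenerate It\^{o} diffusion and jump processes of order $\alpha \in (0, 2]$ with $\beta$-H\"{o}lder coefficients. This paper gives a short, self-contained proof of their theorem that does not solve the backward Kolmogorov equation and uses no Schauder estimate. Each dyadic block of the test function is first propagated by an explicit average of L\'{e}vy semigroups. It\^{o}'s formula then bounds the weak error by a small multiple of itself plus a one-step error. The argument needs fewer hypotheses than the original one and admits rougher test functions.
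\end{abstract}

\noindent\textbf{Key words.} Weak Euler approximation, rate of convergence, stable-like processes, H\"{o}lder coefficients, frozen semigroups, dyadic decomposition

\section{Introduction}

\subsection{Exact and Discretized Processes}

A diffusion with jumps behaves near each point like a L\'{e}vy process, whose drift, covariance, and jump intensity depend on that point. Its law is seldom explicit. The Euler approximation $Y$ of such a process $X$ keeps the three characteristics fixed during each step of a time grid, so that only L\'{e}vy increments have to be sampled. It has weak order $\kappa$ on a class of test functions $g$ if
\begin{equation*}
\big|\E[g(Y_T)] - \E[g(X_T)]\big| \le C(g) \delta^\kappa
\end{equation*}
for all grids with steps at most $\delta$.

\subsection{Smooth and H\"{o}lder-Continuous Coefficients}

Smooth data lead to $\kappa = 1$; see Talay and Tubaro~\cite{TaT90} for diffusions and Protter and Talay~\cite{PrT97} for L\'{e}vy-driven equations. Mikulevi\v{c}ius and Platen~\cite{MiP91} obtained a positive order for nondegenerate diffusions with H\"{o}lder coefficients. Mikulevi\v{c}ius and Zhang~\cite{MiZ10} proved the theorem considered here: if the generator has a nondegenerate principal part of order $\alpha$ and $\beta$-H\"{o}lder coefficients, then $\kappa = \frac{\beta}{\alpha} \wedge 1$ for $g \in C^{\alpha + \beta}$. For diffusions with $\beta \le 1$, Konakov and Menozzi~\cite{KoM16} extended this rate to H\"{o}lder test functions by heat kernel estimates.

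The proof in~\cite{MiZ10}, like those of its variants in~\cite{MiZ11, MiZ18}, rests on solving the backward Kolmogorov equation in $C^{\alpha + \beta}$. It imports the case $\beta < 1$ from the Schauder theory of Mikulevi\v{c}ius and Pragarauskas~\cite{MiP92}. Larger $\beta$ is reached by induction, through multiplier estimates for the principal part, separate estimates for the subordinate part, difference quotients, and compactness. Littlewood--Paley methods have since given more direct proofs of Schauder estimates for related operators~\cite{HWW20, HWZ19, LiZ26}. To deduce the rate from such an a priori estimate, one must still construct a solution and apply It\^{o}'s formula to it, although it need not be twice differentiable.

\subsection{Exact and Approximate Solutions}

The present proof does without the solution. For a function $f$ with frequencies of size $R$, it uses the smooth function
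\begin{equation*}
v_t(x) = \int w_r(x - z) P_t^z f(x) dz, \qquad r = \sqrt{R},
\end{equation*}
where $P^z$ is the L\'{e}vy semigroup with all coefficients frozen at $z$ and $w_r$ is a mollifier of width $1/r$. The two sides of the Kolmogorov equation, evaluated at $v$, are of size $R^\alpha$, and their difference is only of size $R^{\alpha - \varepsilon}$. This gain suffices for a Gronwall argument on the difference of the laws of $Y_t$ and $X_t$ in the dual of $C^\gamma$, where $\gamma < \beta$. Working below the exponent $\beta$ costs nothing in the rate, because the true and frozen generators agree at the point where an Euler step starts. Besides It\^{o}'s formula and the L\'{e}vy--Khintchine theorem, only textbook facts on H\"{o}lder norms are used.

The ingredients have precedents. Testing the difference of two laws against a mixture of frozen semigroups, and absorbing the remainder, is the method of Bass and Perkins~\cite{BaP09} for uniqueness in martingale problems. Gronwall arguments for the Euler error in a dual norm were used for additive noise by Bencheikh and Jourdain~\cite{BeJ22} and by Jourdain and Menozzi~\cite{JoM26}. Mollifying at a scale tied to the frequency is the symbol smoothing of Kumano-go and Nagase~\cite{KuN78}. The contribution here is to combine these ideas into a proof of the full theorem of~\cite{MiZ10}.

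Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:proof} contains the whole proof.

\section{Model and Result} \label{sec:model}

\subsection{It\^{o} Diffusion and Jump Process}

Fix $\alpha \in (0, 2]$ and $T > 0$, and put $\chi(y) = \mathbf{1}_{\{\alpha \ge 1\}} \mathbf{1}_{\{|y| \le 1\}}$. On a probability space with a filtration $\{\mathcal{F}_t\}$ satisfying the usual conditions, let $X$ be an adapted c\`{a}dl\`{a}g process in $\R^d$ such that
\begin{equation} \label{eqn:X}
X_t = X_0 + \int_0^t a(X_{s-}) ds + \int_0^t b(X_{s-}) dW_s + \int_0^t \!\! \int y \big[(1 - \chi(y)) p(dy, ds) + \chi(y) q(dy, ds)\big].
\end{equation}
Here $W$ is a standard Wiener process, $p$ is the jump measure of $X$, and $q = p - \pi(X_{s-}, dy) ds$ is its compensated version. The coefficients $a$ and $b$ are bounded and measurable, with $a = 0$ for $\alpha < 1$ and $b = 0$ for $\alpha < 2$. The covariance matrix is $B = b b^*$.\footnote{The same coefficient of the generator is written $b^* b$ in~\cite{MiZ10}.} The jump intensity on $\R^d \setminus \{0\}$ is
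\begin{equation*}
\pi(x, dy) = m(x, y) \frac{dy}{|y|^{d + \alpha}} + \rho(x, y) \nu(dy),
\end{equation*}
where $\nu$ is a nonnegative measure and $m, \rho \ge 0$ are measurable. The function $m$ is homogeneous of degree zero in $y$, vanishes if $\alpha = 2$, and satisfies
\begin{equation} \label{eqn:cancel}
\int_{S^{d - 1}} \theta \, m(x, \theta) d\theta = 0 \quad \mbox{if } \alpha = 1,
\end{equation}
where $d\theta$ is the surface measure of the unit sphere.

\subsection{Weak Euler Approximation}

Let $0 = \tau_0 < \dots < \tau_n = T$ be a partition with steps at most $\delta \in (0, 1)$, and write $\tau(s) = \tau_i$ for $s \in [\tau_i, \tau_{i + 1})$. The Euler approximation satisfies
\begin{equation} \label{eqn:Y}
Y_t = X_0 + \int_0^t a(Y_{\tau(s)}) ds + \int_0^t b(Y_{\tau(s)}) dW_s + \int_0^t \!\! \int y \big[(1 - \chi(y)) \tilde{p}(dy, ds) + \chi(y) \tilde{q}(dy, ds)\big],
\end{equation}
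where $\tilde{p}$ is the jump measure of $Y$ and $\tilde{q} = \tilde{p} - \pi(Y_{\tau(s)}, dy) ds$ is its compensated version.

The supremum norm is denoted by $|\cdot|_0$, and the norm of the H\"{o}lder--Zygmund space $C^s = C^s(\R^d)$, $s > 0$, by $|\cdot|_s$. For $s \notin \N$, this is the usual norm
\begin{equation*}
|u|_s = \sum_{|k| \le [s]} |\partial^k u|_0 + \max_{|k| = [s]} \sup_{x \ne x'} \frac{|\partial^k u(x) - \partial^k u(x')|}{|x - x'|^{s - [s]}}.
\end{equation*}
The result is stated next, with its assumptions listed after it.

\begin{theorem} \label{thm:main}
Let $\alpha \in (0, 2]$ and $\beta > 0$, with $\beta \ne \alpha$ and $\beta \notin \N$, and suppose that \textup{A1} and \textup{A2} hold. Put
\begin{equation*}
\kappa = \frac{\beta}{\alpha} \wedge 1, \qquad \sigma = (\beta \wedge 2) - (\beta \wedge 1).
\end{equation*}
For each $\gamma > \sigma$ there is a constant $C$, independent of the partition, such that
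\begin{equation} \label{eqn:main}
\sup_{t \le T} \big|\E[g(Y_t)] - \E[g(X_t)]\big| \le C |g|_\gamma \delta^\kappa, \quad \forall g \in C^\gamma.
\end{equation}
Since $\sigma < \beta$, this holds in particular for $\gamma = \alpha + \beta$.
\end{theorem}

\begin{enumerate}
\item[\textbf{A1}] For some $\mu > 0$, all $x \in \R^d$, and all unit vectors $\xi$,
\begin{equation*}
\int_{S^{d - 1}} |(\xi, \theta)|^\alpha m(x, \theta) d\theta \ge \mu \ \mbox{ if } \alpha < 2, \qquad (B(x) \xi, \xi) \ge \mu \ \mbox{ if } \alpha = 2.
\end{equation*}
\item[\textbf{A2}] Let $\bar{\nu}(dy) = (|y|^\alpha \wedge 1) \nu(dy)$. For some $K$, all $x, x' \in \R^d$, and all multiindices $|k| = [\beta]$,
\begin{gather*}
|a|_\beta + |B|_\beta + \sup_{|\theta| = 1} |m(\cdot, \theta)|_\beta + \int \big(\rho(x, y) + |\partial_x^k \rho(x, y)|\big) \bar{\nu}(dy) \le K, \\
\int |\partial_x^k \rho(x, y) - \partial_x^k \rho(x', y)| \bar{\nu}(dy) \le K |x - x'|^{\beta - [\beta]}.
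\end{gather*}
\end{enumerate}

\begin{remark}
The main theorem of~\cite{MiZ10} is the case $\gamma = \alpha + \beta$, $t = T$. Its hypotheses consist of the above and two more: that $m$ has $[\frac{d}{2}] + 1$ continuous derivatives in $y$, each $\beta$-H\"{o}lder in $x$, and that $\sup_x \int_{|y| \le \eta} |y|^\alpha \rho(x, y) \nu(dy) \to 0$ as $\eta \to 0$. Neither is needed here.
\end{remark}

\begin{remark}
The process $X$ may be any solution of (\ref{eqn:X}). The proof uses neither uniqueness in law nor the Markov property of $X$.
\end{remark}

\section{Proof} \label{sec:proof}

For $z \in \R^d$, define the frozen generator $\cL_z$ and the generator $\cL$ of $X$ by
\begin{align*}
\cL_z u(x) & = (a(z), \nabla u(x)) + \frac{1}{2} \sum_{i, j = 1}^d B^{ij}(z) \partial_{ij}^2 u(x) + \int \big[u(x + y) - u(x) - \chi(y) (\nabla u(x), y)\big] \pi(z, dy), \\
\cL u(x) & = \cL_z u(x)|_{z = x}.
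\end{align*}
The function $z \mapsto \cL_z u(x)$ is written $\cL_\cdot u(x)$. Let $Z^z$ be the L\'{e}vy process with generator $\cL_z$, started at zero, and put $P_t^z u(x) = \E[u(x + Z_t^z)]$. For smooth bounded $u$ with bounded derivatives, It\^{o}'s formula and translation invariance give
\begin{equation} \label{eqn:semigroup}
\partial_t P_t^z u = P_t^z \cL_z u = \cL_z P_t^z u.
\end{equation}

The spectrum of a bounded function is the support of its Fourier transform $\mathscr{F} u$. For $R \ge 1$, let $\cE_R$ be the space of bounded continuous functions with spectrum in $\{|\xi| \le 4R\}$. The operators $\cL_z$ and $P_t^z$ commute with convolutions, so they preserve $\cE_R$.

Fix a real Schwartz function $w$ with $\mathscr{F} w = 1$ on $\{|\xi| \le 1\}$ and $\mathscr{F} w = 0$ on $\{|\xi| \ge 2\}$; in particular $\int w = 1$. Put $w_r(x) = r^d w(rx)$ and
\begin{equation*}
\Delta_0 h = w * h, \qquad \Delta_j h = (w_{2^j} - w_{2^{j - 1}}) * h, \quad j \ge 1.
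\end{equation*}
The spectrum of $\Delta_j h$ lies in $\{|\xi| \le 2^{j + 1}\}$, and for $j \ge 1$ also in $\{|\xi| \ge 2^{j - 1}\}$. Two standard facts are used. The first is the dyadic description of $C^s$, $s > 0$~\cite[Section 2.5.7]{Tri83}:
\begin{equation} \label{eqn:dyadic}
C^{-1} |h|_s \le \sup_{j \ge 0} 2^{js} |\Delta_j h|_0 \le C |h|_s.
\end{equation}
It implies that $h = \sum_j \Delta_j h$ uniformly for $h \in C^s$, and that
\begin{equation} \label{eqn:interpolation}
|h|_\gamma \le C |h|_0^{1 - \gamma/s} |h|_s^{\gamma/s} \le C |h|_s, \quad 0 < \gamma < s.
\end{equation}
The second is Bernstein's inequality, which follows from $u = w_{5R} * u$ and (\ref{eqn:dyadic}):
\begin{equation} \label{eqn:Bernstein}
|\partial^k u|_0 \le C_k R^{|k|} |u|_0, \qquad |u|_s \le C_s R^s |u|_0, \quad u \in \cE_R.
\end{equation}
From now on, the positive constants $c$ and $C$ depend only on $d, \alpha, \beta, \gamma, \mu, K$, and $T$. By (\ref{eqn:interpolation}), it is enough to prove the theorem for $\sigma < \gamma < \beta$, and such a $\gamma$ is fixed.

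\subsection{Approximate Kolmogorov Equation}

The following statement takes the place of the solvability of the Kolmogorov equation.

\begin{proposition} \label{prop:v}
Let $g \in C^\gamma$, $j \ge 0$, $f = \Delta_j g$, $R = 2^j$, and $r = \sqrt{R}$. For $t \in [0, T]$, define
\begin{equation} \label{eqn:v}
v_t(x) = \int w_r(x - z) P_t^z f(x) dz, \qquad F_t = \cL v_t - \partial_t v_t.
\end{equation}
Then $v_0 = f$, $v_t \in \cE_R$, and $v$, $\partial_t v$, and the space derivatives of $v$ are bounded and continuous in $(t, x)$. Moreover, for some $\varepsilon = \varepsilon(\alpha, \beta, \gamma) > 0$,
\begin{equation*}
|v_t|_0 \le C e^{-c t R^\alpha} |f|_0, \qquad |F_t|_\gamma \le C R^{\alpha + \gamma - \varepsilon} e^{-c t R^\alpha} |f|_0.
\end{equation*}
\end{proposition}

Its proof needs one estimate of the generator and one of the frozen semigroup.

\subsubsection{Estimate of Generator}

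\begin{lemma} \label{lem:generator}
Let $R \ge 1$ and $x \in \R^d$.
\begin{enumerate}
\item[\textup{(i)}] If $u$ is smooth, $|u|_0 \le 1$, $|\nabla u(x)| \le R$, and $|u(x + y) - u(x) - (\nabla u(x), y)| \le R^2 |y|^2$ for all $y$, then $|\cL_\cdot u(x)|_\beta \le C R^\alpha$.
\item[\textup{(ii)}] If $u \in \cE_R$, then $|\cL_\cdot u(x)|_\beta \le C R^\alpha |u|_0$ and $|\cL u|_\beta \le C R^{\alpha + \beta} |u|_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The drift term has norm at most $CR$ and occurs only for $\alpha \ge 1$. The second-order term has norm at most $CR^2$ and occurs only for $\alpha = 2$. For the jump terms, let $\ell(y) = u(x + y) - u(x) - \chi(y) (\nabla u(x), y)$. By A2,
\begin{equation} \label{eqn:jump}
\Big|\int \ell(y) \pi(\cdot, dy)\Big|_\beta \le C \sup_{y \ne 0} \frac{|\ell(y)|}{|y|^\alpha \wedge 1} + C \mathbf{1}_{\{\alpha < 2\}} \int \frac{|\ell(y)|}{|y|^{d + \alpha}} dy,
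\end{equation}
the two terms coming from $\rho$ and $m$, respectively. Indeed, the derivatives of order $[\beta]$ pass under the integral by Fubini's theorem, and together with the supremum norm they control the intermediate derivatives.

Considering $R|y| \le 1$ and $R|y| > 1$ separately gives
\begin{equation*}
|\ell(y)| \le 2 (1 \wedge R|y|) \ \mbox{ if } \alpha < 1, \qquad |\ell(y)| \le 3 (R|y| \wedge R^2 |y|^2) \ \mbox{ if } \alpha \ge 1.
\end{equation*}
Also $|\ell(y)| \le 2$ for $|y| > 1$. Hence the supremum in (\ref{eqn:jump}) is at most $3R^\alpha$, and by scaling the integral is at most $CR^\alpha$ for $\alpha \in (0, 1) \cup (1, 2)$. For $\alpha = 1$, condition (\ref{eqn:cancel}) allows $\chi$ to be replaced by $\mathbf{1}_{\{|y| \le 1/R\}}$ in the integral against $m$. The new integrand is bounded by $2(1 \wedge R^2 |y|^2)$, which gives $CR$.

(ii) The first bound follows from (i) and (\ref{eqn:Bernstein}). Put $G(z, x) = (\cL_z u)(x/R)$. Since $\cL_z$ commutes with derivatives, the first bound applied to $\partial^k u$ gives $|\partial_x^k G(\cdot, x)|_\beta \le C_k R^\alpha |u|_0$ for all $k$ and $x$. Thus $G$ has norm at most $C R^\alpha |u|_0$ in $C^\beta(\R^{2d})$. The second bound follows from $\cL u(x) = G(x, Rx)$ and the chain rule.
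\end{proof}

In particular, the characteristic exponent $\Psi(z, \xi) = (\cL_z e^{i(\xi, \cdot)})(0)$ of $Z^z$ is bounded and continuous in $z$ for each $\xi$. So $P_t^z u(x)$ is continuous in $(t, z, x)$ for bounded continuous $u$.

\subsubsection{Estimate of Frozen Semigroup}

Nondegeneracy enters only through the next lemma. Decay estimates on dyadic blocks are familiar, see~\cite{HWW20, HWZ19}, and so is the device of splitting off the small jumps, see~\cite{SSW12}.

\begin{lemma} \label{lem:decay}
For $f$ and $R$ as in Proposition~\ref{prop:v}, all $z \in \R^d$, and $t \in [0, T]$,
\begin{equation*}
|P_t^z f|_0 \le C e^{-c t R^\alpha} |f|_0.
\end{equation*}
\end{lemma}

\begin{proof}
As $P_t^z$ is a contraction and $t \le T$, only $j \ge 1$ needs a proof. Let
\begin{equation*}
\psi(\xi) = -\frac{1}{2} (B(z) \xi, \xi) + \int_{|y| \le 1} \big[e^{i(\xi, y)} - 1 - i(\xi, y)\big] m(z, y) \frac{dy}{|y|^{d + \alpha}}.
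\end{equation*}
On the annulus $\Gamma = \{\frac{1}{3} \le |\xi| \le 3\}$, each derivative of $\psi$ is bounded and $\operatorname{Re} \psi \le -2c$, uniformly in $z$. For $\alpha = 2$, the last inequality is A1. For $\alpha < 2$, the bound $1 - \cos s \ge s^2/5$ on $[-3, 3]$ gives
\begin{equation*}
-\operatorname{Re} \psi(\xi) \ge \frac{1}{5(2 - \alpha)} \int_{S^{d - 1}} (\xi, \theta)^2 m(z, \theta) d\theta,
\end{equation*}
which is bounded away from zero on $\Gamma$ by A1, H\"{o}lder's inequality, and $m \le K$.

By homogeneity, $R^\alpha \psi(\xi/R)$ is a L\'{e}vy exponent with covariance $B(z)$ and L\'{e}vy measure $\mathbf{1}_{\{|y| \le 1/R\}} m(z, y) |y|^{-d - \alpha} dy \le \pi(z, dy)$. Therefore $Z_t^z$ has the law of an independent sum $U + U'$, where $\E[e^{i(\xi, U)}] = e^{s \psi(\xi/R)}$ and $s = t R^\alpha$. In particular, $|P_t^z f|_0 \le |\E[f(\cdot + U)]|_0$.

Fix a smooth $\zeta$, supported in $\Gamma$ and equal to one near $\{\frac{1}{2} \le |\xi| \le 2\}$. Then $\E[f(\cdot + U)]$ is the convolution of $f$ with the kernel whose Fourier transform is $(\zeta e^{s\psi})(\xi/R)$. By scaling and integration by parts, the $L^1$ norm of this kernel is
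\begin{equation*}
\|\mathscr{F}^{-1}(\zeta e^{s\psi})\|_{L^1} \le C \max_{|k| \le d + 1} |\partial^k (\zeta e^{s\psi})|_0 \le C (1 + s)^{d + 1} e^{-2cs} \le C e^{-cs}. \qedhere
\end{equation*}
\end{proof}

\subsubsection{Estimate of Residual}

\begin{proof}[Proof of Proposition~\ref{prop:v}]
Write $A = e^{-c t R^\alpha} |f|_0$. Clearly $v_0 = f$. By (\ref{eqn:semigroup}), (\ref{eqn:Bernstein}), and dominated convergence, $v$ has the stated regularity and
\begin{equation} \label{eqn:dtv}
\partial_t v_t(x) = \int w_r(x - z) \cL_z P_t^z f(x) dz.
\end{equation}
For each $z$, the integrands in (\ref{eqn:v}) and (\ref{eqn:dtv}) have spectrum in $\{|\xi| \le 2r + 2R\}$. Hence $v_t$ and $\partial_t v_t$ belong to $\cE_R$. Lemmas~\ref{lem:decay} and~\ref{lem:generator}(ii) give $|v_t|_0 \le CA$ and $|\partial_t v_t|_0 \le C R^\alpha A$. By Lemma~\ref{lem:generator}(ii) and (\ref{eqn:Bernstein}), it follows that
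\begin{equation} \label{eqn:F_beta}
|F_t|_\beta \le C R^{\alpha + \beta} A.
\end{equation}

The gain comes from the supremum norm. Separate the two occurrences of $x$ in (\ref{eqn:v}) by putting
\begin{equation*}
V(x', x) = \int w_r(x' - z) P_t^z f(x) dz, \quad \mbox{so that} \quad |\partial_{x'}^k \partial_x^l V| \le C_{k, l} \, r^{|k|} R^{|l|} A.
\end{equation*}
Fix $x_0$ and let $u(x) = V(x, x) - V(x_0, x)$. Since $v_t = u + V(x_0, \cdot)$, (\ref{eqn:dtv}) yields
\begin{equation} \label{eqn:F_split}
F_t(x_0) = \cL_{x_0} u(x_0) + \int w_r(x_0 - z) (\cL_{x_0} - \cL_z) P_t^z f(x_0) dz.
\end{equation}
By Lemma~\ref{lem:generator}(ii), the integral is bounded by
\begin{equation*}
C R^\alpha A \int |w_r(y)| |y|^{\beta \wedge 1} dy \le C R^\alpha r^{-(\beta \wedge 1)} A.
\end{equation*}
For the first term of (\ref{eqn:F_split}), note that $|u|_0 \le CA$ and $u(x_0 + y) = \int_0^1 (\nabla_{x'} V(x_0 + sy, x_0 + y), y) ds$. Thus $u(x_0) = 0$, $\nabla u(x_0) = \nabla_{x'} V(x_0, x_0)$, and
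\begin{equation*}
|\nabla u(x_0)| \le C r A, \qquad |u(x_0 + y) - (\nabla u(x_0), y)| \le C (r^2 + rR) A |y|^2.
\end{equation*}
As $r \le R$, Lemma~\ref{lem:generator}(i) applies to $u/(CA)$ with $\sqrt{rR}$ in place of $R$, and gives $|\cL_{x_0} u(x_0)| \le C (rR)^{\alpha/2} A$. With $r = \sqrt{R}$, the two bounds combine to
\begin{equation} \label{eqn:F_0}
|F_t|_0 \le C R^{\alpha - \eta} A, \qquad \eta = \frac{\alpha}{4} \wedge \frac{\beta \wedge 1}{2}.
\end{equation}
Interpolating between (\ref{eqn:F_beta}) and (\ref{eqn:F_0}) by (\ref{eqn:interpolation}) proves the proposition with $\varepsilon = \eta (1 - \gamma/\beta)$.
\end{proof}

\subsection{One-Step Estimate}

The next lemma measures the effect of freezing the generator during one step.

\begin{lemma} \label{lem:one_step}
For $R \ge 1$, $u \in \cE_R$, and $s \in [0, T)$,
\begin{equation*}
\big|\E\big[\cL u(Y_s) - \cL_{Y_{\tau(s)}} u(Y_s)\big]\big| \le C \delta^\kappa R^{\alpha + \sigma} |u|_0.
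\end{equation*}
\end{lemma}

\begin{proof}
By It\^{o}'s formula, $\exp\{i(\xi, Y_s - Y_{\tau_l}) - (s - \tau_l) \Psi(Y_{\tau_l}, \xi)\}$ is a bounded martingale on each step $[\tau_l, \tau_{l + 1}]$. So, given $\mathcal{F}_{\tau(s)}$, the increment $Y_s - Y_{\tau(s)}$ has the law of $Z_t^z$ with $z = Y_{\tau(s)}$ and $t = s - \tau(s)$. It therefore suffices to fix $z \in \R^d$ and $t \le \delta$, and to bound the expectation, at $y = Z_t^z$, of
\begin{equation} \label{eqn:step_split}
(\cL_{z + y} - \cL_z) u(z + y) = (\cL_{z + y} - \cL_z) u(z) + (\cL_{z + y} - \cL_z) u_y(z),
\end{equation}
where $u_y = u(\cdot + y) - u \in \cE_R$.

For any $h \in C^\beta$, (\ref{eqn:semigroup}), Lemma~\ref{lem:generator}(ii), and (\ref{eqn:dyadic}) give
\begin{equation} \label{eqn:step}
|P_t^z h - h|_0 \le \sum_{j \ge 0} \big(2 |\Delta_j h|_0 \wedge t |\cL_z \Delta_j h|_0\big) \le C |h|_\beta \sum_{j \ge 0} (1 \wedge \delta 2^{j\alpha}) 2^{-j\beta} \le C |h|_\beta \delta^\kappa,
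\end{equation}
where the last sum is split at $2^{j\alpha} = 1/\delta$ and $\beta \ne \alpha$ is used. This reproves the one-step bound of~\cite{MiZ10}. With $h = \cL_\cdot u(z)$, it bounds the expectation of the first term on the right of (\ref{eqn:step_split}) by $C \delta^\kappa R^\alpha |u|_0$.

Since $\sigma \in [0, 1]$, (\ref{eqn:Bernstein}) gives $|u_y|_0 \le C (1 \wedge R|y|) |u|_0 \le C R^\sigma (1 \wedge |y|)^\sigma |u|_0$. By Lemma~\ref{lem:generator}(ii), the second term of (\ref{eqn:step_split}) is then at most
\begin{equation*}
C (1 \wedge |y|)^{\beta \wedge 1} R^\alpha |u_y|_0 \le C R^{\alpha + \sigma} |u|_0 \, h_0(y), \qquad h_0(y) = \frac{|y|^{\beta \wedge 2}}{1 + |y|^{\beta \wedge 2}},
\end{equation*}
in absolute value. The function $h_0$ belongs to $C^\beta$ and vanishes at zero, so $\E[h_0(Z_t^z)] \le C \delta^\kappa$ by (\ref{eqn:step}).
\end{proof}

\subsection{Rate of Convergence}

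\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D_t(h) = \E[h(Y_t)] - \E[h(X_t)]$. For $\lambda > 0$ to be chosen, let
\begin{equation*}
\Theta = \sup \big\{e^{-\lambda t} |D_t(h)| : t \in [0, T], \ |h|_\gamma \le 1\big\} \le 2.
\end{equation*}
Take $g$ with $|g|_\gamma \le 1$ and $j \ge 0$, and let $f$, $R$, $v$, and $F$ be as in Proposition~\ref{prop:v}. By (\ref{eqn:dyadic}), $|f|_0 \le C R^{-\gamma}$.

Apply It\^{o}'s formula to $v_{t - s}(Y_s)$ and to $v_{t - s}(X_s)$, $s \in [0, t]$. The local martingales that appear are bounded, and both processes start from $v_t(X_0)$. Taking expectations and subtracting gives
\begin{equation*}
D_t(f) = \int_0^t D_s(F_{t - s}) ds - \int_0^t \E\big[\cL v_{t - s}(Y_s) - \cL_{Y_{\tau(s)}} v_{t - s}(Y_s)\big] ds.
\end{equation*}
Since $|D_s(F_{t - s})| \le e^{\lambda s} \Theta |F_{t - s}|_\gamma$, Proposition~\ref{prop:v} and Lemma~\ref{lem:one_step} yield
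\begin{align*}
e^{-\lambda t} |D_t(f)| & \le C \int_0^t e^{-c (t - s) R^\alpha} \big(e^{-\lambda (t - s)} R^{\alpha - \varepsilon} \Theta + \delta^\kappa R^{\alpha + \sigma - \gamma}\big) ds \\
 & \le \frac{C R^{\alpha - \varepsilon}}{\lambda + c R^\alpha} \Theta + C \delta^\kappa R^{\sigma - \gamma}.
\end{align*}
Sum over $j$, using $g = \sum_j \Delta_j g$ and $\gamma > \sigma$, and take the supremum over $g$ and $t$:
\begin{equation*}
\Theta \le C \Theta \sum_{j \ge 0} \frac{2^{j(\alpha - \varepsilon)}}{\lambda + c 2^{j\alpha}} + C \delta^\kappa.
\end{equation*}
The constants do not depend on $\lambda$ or on the partition. The terms of the series are dominated by $2^{-j\varepsilon}/c$, so its sum tends to zero as $\lambda \to \infty$. Choose $\lambda$ such that the coefficient of $\Theta$ on the right is at most $\frac{1}{2}$. As $\Theta$ is finite, $\Theta \le 2C \delta^\kappa$, and (\ref{eqn:main}) holds with the constant $2C e^{\lambda T}$.
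\end{proof}

\section{Conclusion}

The weak order $\frac{\beta}{\alpha} \wedge 1$ has been derived from two properties of the frozen operators at frequency $R$: the generator has size $R^\alpha$ in the $\beta$-H\"{o}lder norm of the freezing point, and the semigroup decays like $e^{-c t R^\alpha}$. No regularity theory for the equation with variable coefficients is required, and It\^{o}'s formula is applied only to smooth functions.

The restrictions $\beta \ne \alpha$ and $\beta \notin \N$ are those of~\cite{MiZ10}. The first is used only to sum the series in (\ref{eqn:step}). For $\beta = \alpha \notin \N$, the same proof gives (\ref{eqn:main}) with $\delta (1 + |\ln \delta|)$ in place of $\delta^\kappa$. Integer values of $\beta$ are not treated here; see~\cite{MiZ18} for L\'{e}vy-driven equations on the full scale.

\end{document}
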